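\documentclass[a4paper,11pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage[hmargin=3cm,vmargin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Bm}{\boldsymbol m}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\tr}{tr}

\title[Integral Hitchin representations from Fibonacci numbers]{Integral Hitchin representations of Coxeter polygons from Fibonacci numbers}
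\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{22E40, 20F55}
\keywords{Integral representations, Hitchin component, Coxeter polygons, Markoff equation}

\begin{document}

\begin{abstract}
Kim and Ko used cluster algebras to show that a Coxeter $n$-gon group with $n\ge9$ and labels in $\{2,3,4,6,\infty\}$ has infinitely many Hitchin representations in $\SL^\pm(3,\Z)$ with prescribed integral boundary parameters. We give a short elementary proof by writing down one such representation for each solution of $x^2+y^2+1=3xy$ in integers $0<x\le y$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Main result}
Let $\Bm=(m_1,\dots,m_n)$ be the labels at the vertices of a polygon, in cyclic order, and let
\[
W_{\Bm}=\langle s_1,\dots,s_n\mid s_i^2=1,\ (s_is_{i+1})^{m_i}=1\text{ if }m_i<\infty\rangle,
\]
with indices taken modulo $n$. A \emph{Vinberg representation} $\rho\colon W_{\Bm}\to\SL^\pm(3,\R)$ sends the generators to reflections in the sides of a convex projective Coxeter polygon. Its \emph{boundary parameters} are the numbers $c_i=\tr\rho(s_is_{i+1})+1$ at the vertices with $m_i=\infty$.

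Long, Reid and Thistlethwaite found infinitely many integral Hitchin representations of the $(3,4,4)$ triangle group of rotations \cite{LRT11}. For reflection groups, Ko proved a finiteness theorem for truncation polytopes of dimension at least three \cite{Ko26}. Kim and Ko then showed that finiteness fails for polygons with many sides \cite[Theorem~1.1]{KK26}. We give a simpler proof of their theorem.

\begin{theorem}[Theorem~\ref{thm:explicit}]\label{thm:main}
Let $n\ge9$ and $m_1,\dots,m_n\in\{2,3,4,6,\infty\}$. Fix an integer $c_i\ge4$ for each $i$ with $m_i=\infty$. Then there are infinitely many pairwise non-conjugate Vinberg representations $W_{\Bm}\to\SL^\pm(3,\Z)$ with boundary parameters $c_i$. All of them are Hitchin.
\end{theorem}

As in \cite{KK26}, the reflections are built from a convex cyclic sequence of vectors in $\Z^3$ in which any three consecutive vectors have determinant $1$. The difficulty is to find infinitely many such sequences. Kim and Ko obtain them from Scott's cluster structure on the Grassmannian \cite{Sco06}, using that it has infinite type for $n\ge9$, together with the Laurent phenomenon and positivity. They then pass to conjugacy classes by a finite fiber argument.

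We replace the cluster theory by a formula. For $n=9$ we take the vectors
\[
(x,y,0),\qquad(x+y,\,4y-x,\,0),\qquad(1,3,1)
\]
and their images under cyclic permutation of the coordinates. All nine consecutive determinants equal $3xy-x^2-y^2$, which is $1$ when $x$ and $y$ are consecutive terms of the sequence $1,2,5,13,34,\dots$ of alternate Fibonacci numbers. Larger $n$ is reached by cutting off one vertex at a time. A single trace tends to infinity along the family, so no finite fiber argument is needed.

\subsection*{Remarks on earlier work}
The passage from vectors to reflections in Proposition~\ref{prop:reflections} is due to Kim and Ko, and we prove it again here. They also apply equations of Markoff type to symmetric hexagons and octagons. Their results for $n<9$ are separate from Theorem~\ref{thm:main} and are not treated in this paper.

The sequences of vectors come from Morier-Genoud, Ovsienko and Tabachnikov \cite{MOT12}, who identified them with positive integral $2$-friezes. The step from $n$ to $n+1$ below is their stabilization. Morier-Genoud proved that there are infinitely many such friezes for each $n\ge9$, again by means of cluster algebras \cite{MG12}. An explicit wild $\SL_3$-frieze with entries given by linear recurrences was found by Cuntz \cite{Cun17}. The shape of our nonagon, in which six vectors slide along three fixed planes while the other three stay fixed, was suggested by Fraser's braid group action \cite{Fra20}. The new ingredient is the explicit family \eqref{eq:nonagon}, and the proof uses no result of these papers.

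\subsection*{Organization of the paper}
Section~\ref{sec:prelim} fixes the terminology and contains one lemma on convex polygons. The construction and the proof of Theorem~\ref{thm:main} occupy Section~\ref{sec:proof}.

\subsection*{AI disclosure}
The construction and the text of this paper were produced by an AI model.

\section{Preliminaries}\label{sec:prelim}

\subsection{Vinberg representations}
Assume $n\ge5$. Given labels $\Bm$ and numbers $c_i\ge4$ at the infinite labels, put
\[
\kappa_i=4\cos^2(\pi/m_i)\quad\text{if }m_i<\infty,\qquad\kappa_i=c_i\quad\text{if }m_i=\infty.
\]
Under the hypotheses of Theorem~\ref{thm:main}, every $\kappa_i$ is a nonnegative integer.

Let $\alpha_1,\dots,\alpha_n$ be linear forms on $\R^3$ such that $\{\alpha_1\le0,\dots,\alpha_n\le0\}$ is the cone over a properly convex $n$-gon, with sides on $\ker\alpha_1,\dots,\ker\alpha_n$ in cyclic order. Let $b_1,\dots,b_n\in\R^3$, and set $a_{ij}=\alpha_i(b_j)$ and $A=(a_{ij})$.

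\begin{definition}\label{def:coxeter}
These data form a \emph{Coxeter polygon} with labels $\Bm$ and boundary parameters $c_i$ if the following hold.
\begin{enumerate}
\item $a_{ii}=2$, and for $i\ne j$ the entries $a_{ij},a_{ji}$ are both negative or both zero.
\item $a_{i,i+1}a_{i+1,i}=\kappa_i$ for all $i$.
\item $a_{ij}a_{ji}\ge4$ whenever $j\notin\{i-1,i,i+1\}$.
\item $A$ is irreducible, has rank three, and is of negative type, meaning that $2\,\Id-A$ has spectral radius greater than $2$.
\end{enumerate}
\end{definition}

By the Tits--Vinberg theorem \cite[Theorems~1 and~2]{Vin71}, the reflections $\rho(s_i)=\Id-b_i\otimes\alpha_i$ of a Coxeter polygon define a discrete and faithful representation $\rho\colon W_{\Bm}\to\SL^\pm(3,\R)$. These are the Vinberg representations. Expanding the product of two reflections gives
\begin{equation}\label{eq:trace}
\tr\rho(s_is_j)=3-2-2+a_{ij}a_{ji}=a_{ij}a_{ji}-1.
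\end{equation}

If all labels are finite, \emph{Hitchin} means lying in the Hitchin component of \cite{ALS23}. Otherwise it means that the restriction to the rotation subgroup has a continuous positive equivariant limit map, as in \cite{CZZ22}.

\begin{fact}\label{fact:hitchin}
Every Vinberg representation is Hitchin.
\end{fact}

This background fact is also used in \cite{KK26}. It plays no part in the construction, and we only recall how it follows from the literature. For finite labels, $\rho$ is the holonomy of a convex projective structure on a closed $2$-orbifold of negative Euler characteristic, and these holonomies form the Hitchin component \cite{CG05,ALS23}. In general, truncate each vertex with $c_i>4$ along the line through $[b_i]$ and $[b_{i+1}]$, as in \cite{Mar17}. This replaces the vertex by two right angles. All vertices are now elliptic or parabolic, so the enlarged reflection group has finite covolume \cite[Theorem~A]{Mar17}. Holonomies of convex projective surfaces of finite area are Hitchin \cite[\S1]{CZZ22}, so a torsion-free normal subgroup of finite index has a positive limit map. This map is unique \cite[Theorems~1.1 and~1.4]{CZZ22}, hence equivariant under the whole group, and we restrict it to the limit set of $W_{\Bm}$.

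\subsection{Convex unimodular sequences}
For a cyclic sequence $(v_1,\dots,v_n)$ in $\R^3$, write
\[
\Delta_{i,j,k}=\det(v_i,v_j,v_k),\qquad\alpha_i=\langle v_i,\,\cdot\,\rangle,\qquad u_i=v_i\times v_{i+1}.
\]

\begin{definition}
The sequence is \emph{convex} if $\Delta_{i,i+1,j}>0$ whenever $j\notin\{i,i+1\}$. It is \emph{unimodular} if $v_i\in\Z^3$ and $\Delta_{i-1,i,i+1}=1$ for all $i$.
\end{definition}

Let $C=\{\alpha_1\ge0,\dots,\alpha_n\ge0\}$. Since $\alpha_j(u_i)=\Delta_{i,i+1,j}$, convexity says that each $u_i$ lies in $C$ and on exactly two of the planes $\ker\alpha_j$. Then $P=\P(C)=\P(-C)$ is a properly convex $n$-gon with vertices $[u_i]$, and its $i$-th side joins $[u_{i-1}]$ to $[u_i]$ along $\ker\alpha_i$.

Conversely, suppose that $C$ is the cone over an $n$-gon with sides on the planes $\ker\alpha_i$ in cyclic order, and that all $\Delta_{i-1,i,i+1}$ are positive. The $i$-th vertex is spanned by $\pm u_i\in C$, and the sign is $+$ because $\alpha_{i-1}(u_i)>0$. So the sequence is convex.

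\begin{lemma}\label{lem:cut}
Let $p,q,r,s$ be consecutive terms of a convex sequence. If
\[
\det(p,q,w)>0,\qquad\det(q,w,r)>0,\qquad\det(w,r,s)>0,
\]
then the sequence remains convex when $w$ is inserted between $q$ and $r$.
\end{lemma}

\begin{proof}
The form $\langle w,\,\cdot\,\rangle$ is negative at the vertex $q\times r$ and positive at the two neighboring vertices $p\times q$ and $r\times s$. Its zero line therefore crosses the two sides of $P$ at $[q\times r]$, and by convexity it meets $\partial P$ nowhere else. So it cuts off this vertex and no other, leaving a polygon with one more side, in the required position. All consecutive determinants of the new sequence are positive, so it is convex.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Throughout this section, $n\ge9$, $\Bm$ and the $c_i$ are as in Theorem~\ref{thm:main}.

\begin{proposition}\label{prop:reflections}
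Every convex unimodular sequence $(v_1,\dots,v_n)$ gives a Vinberg representation $\rho\colon W_{\Bm}\to\SL^\pm(3,\Z)$ with boundary parameters $c_i$ such that
\[
\tr\rho(s_is_j)\ge4\Delta_{i-1,i+1,j}-1\qquad\text{for }j\notin\{i-1,i,i+1\}.
\]
\end{proposition}

\begin{proof}
Since $v_{i-1},v_i,v_{i+1}$ is a basis of $\Z^3$, there is a unique $b_i\in\Z^3$ with
\[
\alpha_{i-1}(b_i)=-\min(\kappa_{i-1},1),\qquad\alpha_i(b_i)=2,\qquad\alpha_{i+1}(b_i)=-\kappa_i.
\]
Thus $(a_{i,i+1},a_{i+1,i})$ is $(0,0)$ if $\kappa_i=0$, and $(-1,-\kappa_i)$ otherwise. For $j\notin\{i-1,i,i+1\}$, Cramer's rule gives
\[
v_j=\lambda v_{i-1}-\mu v_i+\nu v_{i+1},\qquad\lambda=\Delta_{i,i+1,j},\quad\mu=\Delta_{i-1,i+1,j},\quad\nu=\Delta_{i-1,i,j}.
\]
By convexity $\lambda,\nu>0$. At an interior point of the $j$-th side, $\alpha_j$ vanishes while $\alpha_{i-1},\alpha_i,\alpha_{i+1}$ are positive. Hence $\mu>0$, and so $\mu\ge1$. Pairing $v_j$ with $b_i$, we get
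\begin{equation}\label{eq:entries}
a_{ji}=\lambda a_{i-1,i}-2\mu+\nu a_{i+1,i}\le-2\Delta_{i-1,i+1,j}\le-2.
\end{equation}
Likewise $a_{ij}\le-2$. This proves (1)--(3) of Definition~\ref{def:coxeter}.

Condition (4) also follows from \eqref{eq:entries}. The graph joining nonconsecutive indices is connected, so $A$ is irreducible. The principal minor of $A$ on $\{1,3,5\}$ is at most $8-24-16<0$, so $A$ has rank three. The row sums of the nonnegative matrix $2\,\Id-A$ are at least $2(n-3)>2$, so $A$ is of negative type.

The reflections $\Id-b_i\otimes\alpha_i$ have integer entries, and the trace bound follows from \eqref{eq:trace} and \eqref{eq:entries}.
\end{proof}

\begin{proposition}\label{prop:polygons}
Let $0<x\le y$ be integers with
\begin{equation}\label{eq:markoff}
3xy-x^2-y^2=1.
\end{equation}
For every $n\ge9$ there is a convex unimodular sequence $(v_1,\dots,v_n)$ with $\Delta_{2,4,7}>y^3$.
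\end{proposition}

\begin{proof}
Put $X=x+y$ and $Y=4y-x$, so that $X>0$ and $Y>y$. For $n=9$, take
\begin{equation}\label{eq:nonagon}
(v_1,\dots,v_9)=
\begin{pmatrix}
x&X&1&0&0&1&y&Y&3\\
y&Y&3&x&X&1&0&0&1\\
0&0&1&y&Y&3&x&X&1
\end{pmatrix}.
\end{equation}
A cyclic permutation of the coordinates has determinant $1$ and sends each $v_i$ to $v_{i+3}$. Unimodularity therefore reduces to
\begin{align*}
\Delta_{1,2,3}=\Delta_{3,4,5}&=xY-yX=3xy-x^2-y^2=1,\\
\Delta_{2,3,4}&=X(3y-x)-yY=3xy-x^2-y^2=1.
\end{align*}

For convexity, start with the sequence $(v_1,v_2,v_4,v_5,v_7,v_8)$. The inner products of $v_1\times v_2=(0,0,1)$ with $v_4,v_5,v_7,v_8$ are $y,Y,x,X$. Those of $v_2\times v_4=(yY,-yX,xX)$ with $v_5,v_7,v_8,v_1$ are
\[
X,\qquad x^2X+y^2Y,\qquad xX^2+yY^2,\qquad y.
\]
All are positive, so by symmetry this sequence of six vectors is convex. Now insert $v_3$, $v_6$ and $v_9$ in turn by Lemma~\ref{lem:cut}. Its hypotheses concern exactly the nine consecutive determinants of \eqref{eq:nonagon}, which equal $1$. Hence \eqref{eq:nonagon} is convex, and $\Delta_{2,4,7}=x^2X+y^2Y>y^3$.

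To pass from $n$ to $n+1$, let $(p,q,r,s)=(v_{n-1},v_n,v_1,v_2)$. Since $\det(p,q,r)=\det(q,r,s)=1$, we have $s=p-\mu q+\nu r$ with $\mu,\nu\in\Z$. The integer vector $w=-p+(\mu+1)q+r$ satisfies
\[
\det(p,q,w)=1,\qquad\det(q,w,r)=1,\qquad\det(w,r,s)=(\mu+1)-\mu=1.
\]
So $(v_1,\dots,v_n,w)$ is unimodular, and it is convex by Lemma~\ref{lem:cut}. The determinant $\Delta_{2,4,7}$ is unchanged.
\end{proof}

\begin{theorem}\label{thm:explicit}
Each solution of \eqref{eq:markoff} in integers $0<x\le y$ gives a Hitchin Vinberg representation $\rho_{x,y}\colon W_{\Bm}\to\SL^\pm(3,\Z)$ with boundary parameters $c_i$ and
\[
\tr\rho_{x,y}(s_3s_7)>y^3.
\]
These representations lie in infinitely many conjugacy classes.
\end{theorem}

\begin{proof}
Apply Proposition~\ref{prop:reflections}, with $i=3$ and $j=7$, to the sequence of Proposition~\ref{prop:polygons}. The resulting representation is Hitchin by Fact~\ref{fact:hitchin}. The pair $(1,1)$ solves \eqref{eq:markoff}, and Markoff's substitution $(x,y)\mapsto(y,3y-x)$ preserves this equation. Since $3y-x\ge2y$, it produces solutions with $0<x\le y$ and $y$ arbitrarily large. The trace of $\rho_{x,y}(s_3s_7)$ is a conjugacy invariant, and it takes infinitely many values.
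\end{proof}

\begin{remark}
The entries of the $2$-frieze attached to a convex unimodular sequence are the determinants $\Delta_{i,i+1,j}$ \cite{MOT12}, and in our family $\Delta_{4,5,7}=y$. So Proposition~\ref{prop:polygons} also gives an elementary proof of Morier-Genoud's theorem \cite[Theorem~1]{MG12} that there are infinitely many positive integral closed $2$-friezes of each width $n-4\ge5$.
\end{remark}

\end{document}
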